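\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\VV}{\mathcal V}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Lb}{\overline{\mathcal L}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\rk}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Flacets, pairs of building sets and Bergman fans}
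\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feichtner and Sturmfels proved that each building set in the lattice of flats of a matroid gives a triangulation of the Bergman complex. We determine all triangulations that are refined by the order complex. They correspond to commuting pairs of building sets, one in the lattice of flats and one in its opposite. For a connected matroid, one of them is a canonical regular unimodular triangulation without new vertices. It is the unique coarsest triangulation refined by the minimal nested set complex. We deduce which families of flats are vertex sets of unimodular triangulations, and which Bergman complexes are simplicial. We also show that the Bergman complex and all its regular subdivisions are shellable. For the complement of a hyperplane arrangement we obtain a normal crossing compactification with the least possible number of boundary divisors. The minimal model of De~Concini and Procesi is an iterated blow-up of it, and can have exponentially more.
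\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the complement of an essential arrangement of $n$ hyperplanes in $\PP^{r-1}$ over $\C$. Along a germ of a curve that leaves $X$, the $n$ defining linear forms vanish to certain orders. These vectors of orders are the lattice points of a polyhedral fan, the \emph{Bergman fan}, which depends only on the matroid of the arrangement. A unimodular triangulation of this fan gives a compactification of $X$ with normal crossing boundary, and coarser triangulations give smaller compactifications. We study which triangulations exist and how coarse they can be.

Throughout, $M$ is a loopless matroid of rank $r\ge2$ on $E=\{1,\dots,n\}$, and $\Lb$ is its set of flats other than $\emptyset$ and $E$. For $U\subseteq E$ we write $e_U$ for the incidence vector and $U^c=E\setminus U$, and we put $\one=e_E$. Fans live in $\R^E/\R\one$, with lattice $\Z^E/\Z\one$, and we identify a fan with the complex that it cuts out of a sphere. The \emph{Bergman complex} $\BB(M)$ consists of the normal cones of the loopless faces of the matroid polytope. If $M$ is connected, its rays are spanned by the vectors $e_F$ of the \emph{flacets}, which are the flats $F\in\Lb$ such that $M|F$ and $M/F$ are both connected.

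Ardila and Klivans \cite{AK} triangulated $\BB(M)$ by the order complex of $\Lb$. Feichtner and Sturmfels \cite[Thm.~4.1]{FS} showed that the nested set complex of any building set is a unimodular triangulation. The coarsest of these, $\NN(M)$, has the connected flats as vertices, and \cite[Thm.~5.3]{FS} says when $\NN(M)=\BB(M)$. Later Dlugosch \cite{Dl} described the matroids of the faces of $\BB(M)$, and Rinc\'on \cite{Ri} found a triangulation between $\NN(M)$ and the order complex. To our knowledge, $\NN(M)$ has remained the coarsest canonical triangulation available. In general it has vertices which are not vertices of $\BB(M)$.

Section 2 translates connectivity of minors of $M$ into connectivity of graphs. In Section 3 we classify the triangulations of $\BB(M)$ that are refined by the order complex. A building set defines a linear projection of $\R^{\Lb}$, and so does a building set in the opposite lattice. Theorem~\ref{classif} states that the triangulations correspond bijectively to the pairs whose projections commute, and it lists their faces. The theorem of Feichtner and Sturmfels is the case where the second projection is the identity.

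In Section 4 we single out one commuting pair for a connected matroid. Its triangulation, the \emph{flacet complex} $\FF(M)$, is regular and unimodular and has no new vertices. Every triangulation that is coarser than $\NN(M)$ refines it (Theorem~\ref{main}). It follows that the building set hypothesis is not needed for the existence of a regular unimodular triangulation with given vertices: any family of flats containing the flacets will do (Theorem~\ref{anyfamily}). We also characterize the matroids with simplicial Bergman complex (Theorem~\ref{simplicial}). Delucchi and Dlugosch \cite{DD} raised this question and answered it for lattice path matroids.

Section 5 deals with shellings. Feichtner and Sturmfels \cite[Rem.~5.6]{FS} asked for shelling orders of both $\NN(M)$ and $\BB(M)$. Nested set complexes were recently shelled in \cite{BDNPP, CFL}. We give an explicit shelling of every regular subdivision of $\BB(M)$, including $\BB(M)$ itself.

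In Section 6 we return to $X$. The flacet complex defines a small resolution $X_{min}$ of the tropical compactification. No normal crossing compactification of $X$ has fewer boundary divisors, and every one that is dominated by the minimal wonderful model of De~Concini and Procesi \cite{DP} dominates $X_{min}$.

Two examples indicate what is gained over nested sets.

\begin{expl}\label{hexagon}
$(n=r=3)$ For the free matroid the order complex is the hexagon $1,12,2,23,3,13$. A simplicial coarsening is obtained by omitting pairwise non-adjacent vertices. There are $18$ of these, and only $8$ are nested set complexes. Our first building set records which two-element sets are kept, and the second records which singletons are kept.
\end{expl}

\begin{expl}\label{cube}
$(n=2k,\ r=k+1,\ k\ge3)$ The facet hyperplanes of the $k$-cube, regarded in $\PP^k$, realize the graphic matroid of $K_{2,k}$. The connected flats in $\Lb$ are the $2k$ edges and the subgraphs $K_{2,j}$ with $2\le j<k$. The flacets are the edges and the subgraphs $K_{2,k-1}$. So $\NN(M)$ has $2^k+k-2$ vertices and $\FF(M)$ has $3k$. For $k=10$ the minimal wonderful model has $1032$ boundary divisors, and $X_{min}$ has $30$.
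\end{expl}

\section{Order cones and the Bergman complex}

We recall some facts from \cite{AK} and \cite[\S2]{FS}. The matroid polytope $P_M$ is the convex hull of the vectors $e_B$ of the bases. The bases of maximal $w$-weight form a matroid $M_w$. A vector $w$ lies in the support $|\BB(M)|$ if and only if $M_w$ is loopless, and this holds if and only if all \emph{superlevel sets}
\[
U_t(w)=\{i\in E: w_i\ge t\}
\]
are flats. The fan $\BB(M)$ is pure of dimension $r-1$, and we call its cones \emph{Bergman cones}. It is refined by the order complex, whose cones are the \emph{chain cones} $\R_{\ge0}\{e_{U_1},\dots,e_{U_k}\}$ for chains $U_1\subset\dots\subset U_k$ in $\Lb$. For flats $F\subseteq G$ we put $M[F,G]=(M|G)/F$.

A \emph{subdivision} of $\BB(M)$ is a fan with the same support that refines it, and a \emph{triangulation} is a simplicial subdivision. A subdivision is \emph{regular} if there is a function on $|\BB(M)|$ which is convex on each maximal Bergman cone and has the maximal cones of the subdivision as its domains of linearity there.

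An \emph{order cone} is a convex union of chain cones. Given an order cone $\tau$, write $a\preceq b$ if $w_a\le w_b$ for all $w\in\tau$. The spans of $\tau$ and of its facets are intersections of hyperplanes $w_a=w_b$, so
\[
\tau=\{w: w_a\le w_b\text{ whenever }a\preceq b\}.
\]
This is the dictionary between cones and preorders in \cite[\S3]{PRW}. Thus $e_U\in\tau$ if and only if $U$ is an \emph{up-set} of $\preceq$. Up-sets are therefore flats, and they are closed under union and intersection. Let $\Gamma_\tau$ be the graph on $E$ that joins comparable elements. The \emph{$\tau$-components} of a subset of $E$ are the components of the induced subgraph. If $\tau\subseteq\tau'$, then $\Gamma_\tau\supseteq\Gamma_{\tau'}$. Connected sets are non-empty by convention.

\begin{lm}\label{graph}
Let $\tau$ be an order cone and $U$ an up-set.
\begin{enumerate}
\item[(a)] The $\tau$-components of $U$, and the complements of the $\tau$-components of $U^c$, are up-sets. No edge joins two disjoint up-sets, or two disjoint complements of up-sets.
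\item[(b)] The smallest face of $\tau$ containing $e_U$ spans the space of vectors that are constant on the $\tau$-components of $U$ and of $U^c$. Hence $\tau$ is pointed if and only if $\Gamma_\tau$ is connected. In that case its rays are spanned by the $e_F$, for the up-sets $F$ such that $F$ and $F^c$ are connected in $\Gamma_\tau$.
\item[(c)] If $\Gamma_\tau$ is connected, $A$ is a connected subset, and $L$ is a $\tau$-component of $A^c$, then $L^c$ is connected.
\item[(d)] If $\tau$ is a Bergman cone and $F\subseteq G$ are up-sets, then the $\tau$-components of $G\setminus F$ are the components of the matroid $M[F,G]$.
\end{enumerate}
\end{lm}

\begin{proof}
Part (a) is immediate. For (b), the span of the face is cut out by those equations $w_a=w_b$ with $a\preceq b$ that hold at $e_U$, and every ray of $\tau$ is a ray of a chain cone. Part (c) holds because every component of $A^c$ is adjacent to $A$.

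For (d), pick $x$ in the relative interior of the face of $P_M$ with normal cone $\tau$. Then $x\cdot e_S\le\rk S$ for all $S\subseteq E$, with equality exactly for the up-sets. If $G\setminus F=A\sqcup A'$, then
\[
\rk(F\cup A)+\rk(F\cup A')\ \ge\ x\cdot(e_F+e_G)\ =\ \rk F+\rk G .
\]
Equality means that $A$ is a union of components of $M[F,G]$. It also means that $F\cup A$ and $F\cup A'$ are up-sets, which says that no edge joins $A$ to $A'$.
\end{proof}

\begin{lm}\label{convex}
A convex polyhedral cone $C\subseteq|\BB(M)|$ of dimension $r-1$ lies in a single Bergman cone.
\end{lm}

\begin{proof}
The cone $C$ is covered by the maximal Bergman cones $\sigma$ that meet it in dimension $r-1$, and these have the same span as $C$. For $w$ interior to $\sigma$, the matroid $M_w$ is a direct sum of $r$ loopless matroids of rank one. We call their ground sets the \emph{blocks} of $\sigma$. The span of $\sigma$ consists of the vectors constant on the blocks. So the span determines $M_w$, and hence $\sigma$.
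\end{proof}

\section{Complexes of binested sets}

In this section we describe all triangulations of $\BB(M)$ that are refined by the order complex. The matroid need not be connected.

\begin{df}
A \emph{building set} is a family $\GG$ of non-empty flats, with $E\in\GG$, which has the following property. For each flat $U\ne\emptyset$, the maximal members of $\GG$ contained in $U$ partition $U$ into unions of components of $M|U$. These members are the \emph{$\GG$-factors} of $U$.

A \emph{dual building set} is a family $\HH$ of flats other than $E$, with $\emptyset\in\HH$, which has the following property. For each flat $U\ne E$, the complements of the minimal members of $\HH$ containing $U$ partition $U^c$ into unions of components of $M/U$. These members are the \emph{$\HH$-factors} of $U$, and their complements are the \emph{holes} of $U$.
\end{df}

These are the building sets of \cite{FK}, for the lattice of flats and for its opposite, that contain the top element. We constantly use the following consequence of the definition. A member of $\GG$ contained in $U$ lies in one $\GG$-factor of $U$, and the complement of a member of $\HH$ containing $U$ lies in one hole of $U$.

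Let $[U]$ denote the basis vectors of $\R^{\Lb}$, and put $[\emptyset]=[E]=0$. Define linear maps by
\[
g[U]=\sum_{G\text{ a }\GG\text{-factor of }U}[G],\qquad
h[U]=\sum_{H\text{ an }\HH\text{-factor of }U}[H],\qquad \pi[U]=e_U .
\]
Since we work modulo $\one$, we have $\pi g=\pi h=\pi$. We say that $\GG$ and $\HH$ \emph{commute} if $gh=hg$. In that case we put $\delta=gh$, and for $w\in|\BB(M)|$ we define
\begin{equation}\label{delta}
\delta(w)=\int_{\R}\delta[U_t(w)]\,dt\ \in\ \R_{\ge0}^{\Lb}.
\end{equation}
This map is linear on chain cones, takes lattice points to integer vectors, and satisfies $\pi(\delta(w))=w$.

Two sets are \emph{co-disjoint} if their union is $E$. They \emph{cross} if they are not comparable, not disjoint and not co-disjoint.

\begin{df}
A family $\Ss\subseteq\GG\cap\HH$ is \emph{binested} if the following hold.
\begin{enumerate}
\item[(B1)] No two members of $\Ss$ cross.
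\item[(B2)] If $F_1,\dots,F_k\in\Ss$ are pairwise disjoint, then their union is a flat, and they are its $\GG$-factors.
\item[(B3)] If $F_1,\dots,F_k\in\Ss$ are pairwise co-disjoint, then they are the $\HH$-factors of their intersection.
\end{enumerate}
Let $\NN(\GG,\HH)$ be the collection of cones $\R_{\ge0}\{e_F:F\in\Ss\}$ with $\Ss$ binested.
\end{df}

In a triangulation whose rays are spanned by vectors $e_U$, the \emph{coordinate vector} of $w$ is the unique $\lambda\in\R_{\ge0}^{\Lb}$ that is supported on a face and has $\pi(\lambda)=w$.

\begin{thm}\label{classif}
Let $M$ be a loopless matroid.
\begin{enumerate}
\item If $\GG$ and $\HH$ commute, then $\NN(\GG,\HH)$ is a unimodular triangulation of $\BB(M)$ which is refined by the order complex. Its vertex set is $\GG\cap\HH$, and the coordinate vector of $w$ is $\delta(w)$.
\item Every triangulation of $\BB(M)$ that is refined by the order complex equals $\NN(\GG,\HH)$ for exactly one commuting pair.
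\item For commuting pairs, $\NN(\GG,\HH)$ refines $\NN(\GG',\HH')$ if and only if $\GG\supseteq\GG'$ and $\HH\supseteq\HH'$.
\end{enumerate}
\end{thm}

\begin{rem}
If $\HH$ contains all of $\Lb$, then $h$ is the identity, so $\HH$ commutes with every $\GG$. Condition (B3) then forbids co-disjoint members, and the binested sets are the nested sets of $\GG$. In this case part (1) is \cite[Thm.~4.1]{FS}. For the free matroid, Theorem~\ref{classif} classifies the simplicial coarsenings of the braid fan, which are the complete fans of tree-posets studied in \cite{PRW}. The map $\delta$ has relatives in other fields. Splitting superlevel sets and then their complements gives the tree of shapes of an image \cite{BCM}, and the components of superlevel and sublevel sets are merged into contour trees in \cite{CSA}.
\end{rem}

We prepare the proof in four steps, for a fixed commuting pair. The first step treats a single flat.

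\begin{lm}\label{tree}
Suppose that $U\in\Lb$ has $p$ $\GG$-factors and $q$ holes. Then $\delta[U]$ is a sum of $p+q-1$ distinct terms $[F]$ with $F\in\GG\cap\HH$, and in $\R^E$ we have
\begin{equation}\label{count}
\sum_F e_{F^c}=p\one-e_U,\qquad \sum_F e_F=q\one-e_{U^c}.
\end{equation}
There is a tree whose nodes are the $\GG$-factors and the holes of $U$, and whose edges join $\GG$-factors to holes, with the following property. The unions of the branches at a $\GG$-factor $G$ are the holes of $G$, and the unions of the branches at a hole $K$ are the $\GG$-factors of $K^c$.
\end{lm}

\begin{proof}
Since $hg[U]=gh[U]$, each term $F$ is an $\HH$-factor of some $\GG$-factor $G$ of $U$, and it is also a $\GG$-factor of $K^c$ for some hole $K$ of $U$. In particular $F\in\GG\cap\HH$. Choose such $G$ and $K$, and join them by an edge labeled $F$. Note that $G\subseteq F$ and $K\subseteq F^c$.

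Count the terms with multiplicity. Expanding $hg[U]$ gives the first identity in \eqref{count}, and expanding $gh[U]$ gives the second. Adding them shows that there are $p+q-1$ terms. The $p+q$ nodes partition $E$. Modulo $\one$, each $e_G$ and each $-e_K$ is a sum of vectors $e_F$. So the $e_F$ span a space of dimension at least $p+q-1$, and the terms are distinct.

Let $F$ label the edge $GK$. Every $\GG$-factor of $U$ lies in one $\GG$-factor of $K^c$, and every hole of $U$ lies in one hole of $G$. Hence $F$ is a union of nodes. Suppose that a term $F'$ contains $G$ and misses $K$. Then $F'$ is a member of $\GG$ in $K^c$ that meets $F$, so $F'\subseteq F$. It is also a member of $\HH$ containing $G$ whose complement meets $F^c$, so $F'^c\subseteq F^c$. Thus $F'=F$. By \eqref{count}, the number of terms containing $G$ exceeds the number containing $K$ by one. So no term contains $K$ and misses $G$.

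It follows that the edge labeled $F$ is the only edge between $F$ and $F^c$. All edges are therefore bridges, and since there are $p+q-1$ of them, the graph is a tree. Deleting the edge $F$ splits it into $F$ and $F^c$. Finally, the choices of $G$ and $K$ were unique, because the terms are distinct. So the edges at $G$ are labeled by the $\HH$-factors of $G$, and those at $K$ by the $\GG$-factors of $K^c$.
\end{proof}

Here is a first consequence, for $k\ge1$.
\begin{equation}\label{meet}
\text{If $F_1,\dots,F_k\in\GG\cap\HH$ are the $\HH$-factors of a flat $W$, then $W\in\GG$.}
\end{equation}
Indeed, $W\neq\emptyset$ because $\emptyset$ is its own $\HH$-factor. We have $\delta[W]=gh[W]=\sum[F_i]$ and $\sum e_{F_i^c}=\one-e_W$, so $p=1$ in \eqref{count}.

Now fix $w\in|\BB(M)|$. A \emph{peak} of $w$ is a $\GG$-factor of a superlevel set $U_t(w)\in\Lb$. Two peaks are comparable or disjoint. The support of $\delta(w)$ consists of the $\HH$-factors of the peaks.

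\begin{lm}\label{peaks}
Let $G_1$ and $G_2$ be peaks of $w$.
\begin{enumerate}
\item[(a)] If $G_1$ and $G_2$ are disjoint, then there are holes $L$ of $G_1$ and $L'$ of $G_2$ with $L\cup L'=E$ and $L\cap L'\ne\emptyset$.
\item[(b)] Let $L_1$ and $L_2$ be disjoint holes of $G_1$ and $G_2$ respectively. If $G_1$ meets $L_2$, then $G_2\subsetneq G_1$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) By symmetry, assume that $G_2$ is a $\GG$-factor of a superlevel set $U\in\Lb$ containing $G_1$. Then $G_1$ lies in a $\GG$-factor $G\ne G_2$ of $U$. In the tree of $U$, take the branch at $G$ containing $G_2$ and the branch at $G_2$ containing $G$. They cover $E$, and they overlap because $G$ and $G_2$ are not adjacent. The second is a hole of $G_2$. The first is a hole of $G$, so it lies in a hole of $G_1$.

(b) Clearly $G_1\not\subseteq G_2$. If the peaks were disjoint, take $L,L'$ as in (a). Then $G_1\subseteq L'$, so $L'=L_2$. Hence $L_1\subseteq L_2^c\subseteq L$, so $L=L_1$. This contradicts $L\cap L'\ne\emptyset$.
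\end{proof}

\begin{prop}\label{support}
For $w\in|\BB(M)|$, the support of $\delta(w)$ is binested.
\end{prop}

\begin{proof}
For (B1), let $F_1,F_2$ be $\HH$-factors of peaks $G_1,G_2$. If $G_1\subseteq G_2$, then $F_2^c$ lies in a hole of $G_1$, so it is contained in $F_1^c$ or disjoint from it. If the peaks are disjoint, take $L,L'$ from Lemma~\ref{peaks}(a). One of $F_1,F_1^c$ lies in $L^c$, one of $F_2,F_2^c$ lies in $L'^c$, and $L^c\cap L'^c=\emptyset$. In both cases $F_1$ and $F_2$ do not cross.

For (B3), let $L_1,\dots,L_k$ be pairwise disjoint holes of peaks $G_1,\dots,G_k$, numbered so that $|G_1|\ge\dots\ge|G_k|$. By Lemma~\ref{peaks}(b), $G_i$ misses $L_1\cup\dots\cup L_i$. A hole $L$ of the flat $\bigcap L_i^c$ is a union of some of the $L_i$. Let $i$ be the largest index that occurs. Then $L^c$ is a member of $\HH$ containing $G_i$, so $L$ lies in a hole of $G_i$. Hence $L=L_i$.

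For (B2), take a Bergman cone containing $w$. The superlevel sets of $w$ are up-sets. By Lemma~\ref{graph}(a,d), factors of either kind of an up-set are up-sets. So any union of members of the support is an up-set, and hence a flat. The rest is the mirror image of (B3), under complementation and exchange of $\GG$ and $\HH$. Let $F_1,\dots,F_k$ be pairwise disjoint members. Each $F_i$ is a $\GG$-factor of $K_i^c$ for a hole $K_i$ of a superlevel set, and we may assume $|K_1|\ge\dots\ge|K_k|$. The proof of Lemma~\ref{peaks} uses only the maximality of factors and Lemma~\ref{tree}, which are symmetric. So $K_i$ can meet $F_j$ only if $K_j\subsetneq K_i$, and thus it misses $F_1\cup\dots\cup F_i$. A $\GG$-factor of $\bigcup F_i$ is a union of some of the $F_i$. If $i$ is the largest index that occurs, then this factor lies in $K_i^c$, and so it equals $F_i$.
\end{proof}

\begin{prop}\label{inverse}
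If $\lambda\ge0$ is supported on a binested set $\Ss$, then $w=\pi(\lambda)$ lies in $|\BB(M)|$ and $\delta(w)=\lambda$.
\end{prop}

\begin{proof}
We use the tree representation of cross-free families due to Edmonds and Giles \cite{EG}. By (B1) there are a directed tree $T$, with arcs indexed by $\Ss$, and a map $\varphi$ from $E$ to its nodes, such that each $F\in\Ss$ is the preimage of the \emph{head side} of its arc. This is the component of $T$ minus the arc that contains the head. For a node $v$, let $\wti w(v)$ be the sum of the $\lambda_F$ over all arcs with $v$ on the head side. Then $w=\wti w\circ\varphi$, and $\wti w$ increases by $\lambda_F$ along the arc $F$.

Fix $t$, and put $\wti U=\{v:\wti w(v)\ge t\}$ and $U=\varphi^{-1}(\wti U)=U_t(w)$. No arc leaves $\wti U$. We claim that $U$ is a flat and that
\[
\delta[U]=\sum_{F\text{ enters }\wti U}[F].
\]
Integrating over $t$ then proves the proposition.

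We may assume that $\wti U$ is neither empty nor all of $T$. Let $\wti U_1,\dots,\wti U_m$ be its components in $T$, and put $U_i=\varphi^{-1}(\wti U_i)$. The arcs entering $\wti U_i$ are pairwise co-disjoint members of $\Ss$ with intersection $U_i$. By (B3) they are the $\HH$-factors of $U_i$, and $U_i\in\GG$ by \eqref{meet}. It remains to show that $U$ is a flat with $\GG$-factors $U_1,\dots,U_m$.

For a node $v\notin\wti U$, consider the maximal head sides that avoid $v$. They are pairwise disjoint, and each lies in one branch at $v$. They cover $\wti U$, because every path from $v$ into $\wti U$ uses some arc in its forward direction. By (B2), their preimages are the $\GG$-factors of a flat $Y_v$. This flat contains $U$ and misses $\varphi^{-1}(v)$. So $U=\bigcap_v Y_v$ is a flat. Given $i\ne j$, choose $v\notin\wti U$ on the path between $\wti U_i$ and $\wti U_j$. No $\GG$-factor of $Y_v$ meets both $U_i$ and $U_j$, so no member of $\GG$ contained in $U$ does. This proves the claim.
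\end{proof}

\begin{proof}[Proof of Theorem~\ref{classif}]
(1) Subsets of binested sets are binested. By Propositions~\ref{support} and~\ref{inverse}, the maps $\delta$ and $\pi$ are inverse bijections between $|\BB(M)|$ and the union of the coordinate orthants of the binested sets. So $\NN(\GG,\HH)$ is a simplicial fan with support $|\BB(M)|$ and coordinate map $\delta$. It is unimodular because $\delta$ takes lattice points to integer vectors. The support of $\delta$ is constant on the relative interior of a chain cone, so the order complex refines this fan. Its maximal cones have dimension $r-1$, since its support is pure. By Lemma~\ref{convex} it refines $\BB(M)$.

(2) The cones of such a triangulation $\Sigma$ are pointed order cones. For a flat $U$, pick $\tau\in\Sigma$ containing $e_U$. By Lemma~\ref{graph}(b), the $\tau$-components of $U$ and of $U^c$ do not depend on $\tau$. Let $\GG$ consist of the flats $U$ that are connected in this sense, and $\HH$ of those for which $U^c$ is connected. Then $E\in\GG$ and $\emptyset\in\HH$.

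The $\tau$-components of $U$ belong to $\GG$. They are unions of components of $M|U$ by Lemma~\ref{graph}(d), because $\tau$ lies in a Bergman cone. If $G\in\GG$ and $G\subseteq U$, we may choose $\tau$ to contain $e_G$ as well, so $G$ lies in one $\tau$-component of $U$. Thus $\GG$ is a building set whose factors are the $\tau$-components. In the same way $\HH$ is a dual building set, and the holes of $U$ are the $\tau$-components of $U^c$.

By Lemma~\ref{graph}(a,b,c), both $hg[U]$ and $gh[U]$ are supported on the rays of $\tau$. Both are mapped to $e_U$ by $\pi$, and $\tau$ is simplicial, so they are equal. Hence $\GG$ and $\HH$ commute. For $w\in\tau$ the vector $\delta(w)$ is supported on the rays of $\tau$. So $\delta$ is the coordinate map of $\Sigma$, and $\Sigma=\NN(\GG,\HH)$.

For uniqueness, note that the fan $\NN(\GG,\HH)$ determines $\delta[U]=\delta(e_U)$, and hence the numbers $p,q$ in \eqref{count}. We have $U\in\GG$ if and only if $p=1$, and $U\in\HH$ if and only if $q=1$.

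(3) A refinement enlarges the graphs $\Gamma_\tau$, so it enlarges the two families found in (2). Conversely, the two inclusions give $g'g=g'$ and $h'h=h'$. Therefore
\[
\delta'\delta=g'h'hg=g'h'g=h'g'g=\delta'.
\]
So $\delta'(w)$ is a linear function of $\delta(w)$, with non-negative coefficients. Its support is then constant on the relative interior of each cone of $\NN(\GG,\HH)$.
\end{proof}

\section{The flacet complex}

In this section $M$ is connected, so that the Bergman cones are pointed. The connected flats form the smallest building set $\GG_0$, with nested set complex $\NN(M)$. The \emph{components} of a flat $U$ are those of $M|U$.

\begin{df}
The \emph{flacet complex} $\FF(M)$ consists of the sets $\Ss$ of flacets with the following properties.
\begin{enumerate}
\item[(F1)] No two members of $\Ss$ cross.
\item[(F2)] If $F_1,\dots,F_k\in\Ss$ are pairwise disjoint, then their union is a flat, and they are its components.
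\item[(F3)] If $F_1,\dots,F_k\in\Ss$ are pairwise co-disjoint, then their intersection $W$ is connected, and $F_1^c,\dots,F_k^c$ are the components of $M/W$.
\end{enumerate}
As before, we identify $\Ss$ with the cone spanned by its vectors $e_F$.
\end{df}

\begin{thm}\label{main}
Let $M$ be a connected matroid.
\begin{enumerate}
\item The flacet complex is a regular unimodular triangulation of $\BB(M)$ with the same vertices as $\BB(M)$.
\item Let $H_1,\dots,H_s$ be the connected flats in $\Lb$ that are not flacets, in order of weakly increasing cardinality. Then $\NN(M)$ arises from $\FF(M)$ by successive stellar subdivisions at $e_{H_1},\dots,e_{H_s}$. At step $i$, the vector $e_{H_i}$ is the sum of the ray generators of a cone whose dimension is the number of components of $M/H_i$.
\item Every triangulation of $\BB(M)$ that is refined by $\NN(M)$ refines $\FF(M)$.
\end{enumerate}
\end{thm}

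We first find the commuting pair behind $\FF(M)$. Let $\HH_0$ be the family of flats all of whose components are flacets. It contains $\emptyset$.

\begin{lm}\label{pair}
The family $\HH_0$ is a dual building set which commutes with $\GG_0$. The holes of a connected flat $G\ne E$ are the components of $M/G$, and $\FF(M)=\NN(\GG_0,\HH_0)$.
\end{lm}

\begin{proof}
Let $U\in\Lb$. We work in the connected graph $\Gamma_\sigma$ of a Bergman cone $\sigma\ni e_U$, and use Lemma~\ref{graph} freely. Call $a,b\in U^c$ \emph{equivalent} if, for every component $G$ of $U$, they lie in the same component of $G^c$. This relation does not depend on $\sigma$. Each equivalence class $K$ is a union of components of $U^c$, so $K^c$ is an up-set.

Let $G$ be a component of $U$ and $L$ a component of $G^c$. Then $L^c$ is a flacet. The set $G$ has neighbors in $L$, and they lie outside $U$. They are all equivalent, since they lie in $L$ and are also joined through $G$. Let $K\subseteq L$ be their class. Every edge between $L^c$ and $L$ runs from $G$ to $K$. Hence $L^c$ is a component of $K^c$, and it determines both $G$ and $K$.

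Conversely, let $K$ be a class and $F$ a component of $K^c$. Some element of $F$ is adjacent to $K$. It lies in $U$, say in the component $G$. If $L$ is the component of $G^c$ containing $K$, then $F=L^c$ by the previous paragraph. Thus
\begin{equation}\label{commute}
\sum_{G}\ \sum_{L\text{ component of }G^c}[L^c]\ =\ \sum_{K}\ \sum_{F\text{ component of }K^c}[F],
\end{equation}
and $K^c\in\HH_0$ for every class $K$.

Suppose that $H\in\HH_0$ contains $U$, and choose $\sigma$ to contain $e_H$ as well. Each component $G$ of $U$ lies in a component $F$ of $H$. The set $F^c$ is connected and contains $H^c$, so $H^c$ lies in one component of $G^c$. Hence $H^c$ lies in one class. We conclude that $\HH_0$ is a dual building set and that the holes of $U$ are the classes. For connected $U$ these are the components of $M/U$. So \eqref{commute} says $hg[U]=gh[U]$.

Finally, $\GG_0\cap\HH_0$ is the set of flacets, (B2) is (F2), and (B3) is equivalent to (F3) by \eqref{meet}.
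\end{proof}

For the rest of this section, $g$, $h$ and $\delta$ refer to the pair $(\GG_0,\HH_0)$.

\begin{lm}\label{nonface}
Let $\Ss$ be a set of flacets that are up-sets of one Bergman cone. If $\Ss$ is not a face of $\FF(M)$, then it contains
\begin{enumerate}
\item[(i)] two members that cross, or
\item[(ii)] $k\ge2$ pairwise co-disjoint members whose intersection has at least two components.
\end{enumerate}
\end{lm}

\begin{proof}
By Lemma~\ref{graph}(a,d), condition (F2) and the second half of (F3) hold automatically. The intersection in (F3) is non-empty because $M$ is connected.
\end{proof}

The next lemma is stated for a single cone, since Section 6 needs it in this form.

\begin{lm}\label{onecone}
Let $\tau$ be a simplicial cone which is a union of cones of $\NN(M)$ and lies in a Bergman cone $\sigma$. Then $\tau$ lies in a cone of $\FF(M)$.
\end{lm}

\begin{proof}
The rays of $\tau$ are rays of $\NN(M)$, so they come from connected flats. Let $\ell$ be the linear map on $\tau$ that agrees with $\delta$ on these rays. Consider a connected flat $G\in\Lb$ with $e_G\in\tau$, and let $L_1,\dots,L_m$ be the $\tau$-components of $G^c$. The set $G$ is connected in $\Gamma_\tau\supseteq\Gamma_\sigma$. By Lemma~\ref{graph}(a,b,c), each $e_{L_j^c}$ spans a ray of $\tau$, so $L_j^c$ is a connected flat. The $\sigma$-components of $G^c$ are the $\sigma$-components of the various $L_j$. By Lemma~\ref{pair},
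\[
\delta[G]=\sum_j\delta[L_j^c]=\ell\Bigl(\sum_j e_{L_j^c}\Bigr)=\ell(e_G).
\]
The map $\delta$ is linear on the cones of $\NN(M)$ by Theorem~\ref{classif}(3), so $\delta=\ell$ on $\tau$. If $w_0$ is the sum of the ray generators of $\tau$, then the support of $\delta(w_0)$ contains that of $\delta(w)$ for all $w\in\tau$.
\end{proof}

We also need the effect of a stellar subdivision on coordinates. Suppose that a triangulation has coordinate map $\kappa$ and a face $\{F_1,\dots,F_m\}$ with $m\ge2$, and that $e_H=\sum_j e_{F_j}$. After stellar subdivision at $e_H$, the new coordinates are
\begin{equation}\label{stellar}
\kappa'_H=\min_j\kappa_{F_j},\qquad \kappa'_{F_j}=\kappa_{F_j}-\kappa'_H,
\end{equation}
and all others are unchanged. Such a subdivision preserves unimodularity. It also preserves regularity, as one sees by subtracting a small multiple of $\kappa'_H$ from the convex function.

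\begin{proof}[Proof of Theorem~\ref{main}]
(1) By Lemma~\ref{pair} and Theorem~\ref{classif}, only regularity remains. Define linear forms by $\alpha_1[F]=|F^c|$ and $\alpha_2[F]=3^{|F^c|}$. If $U\in\Lb$ has $p$ components, then $\alpha_1(\delta[U])=pn-|U|$ by \eqref{count}. To the two configurations of Lemma~\ref{nonface}, in a Bergman cone $\sigma$, we attach the moves
\[
[F]+[F']\ \leadsto\ \delta[F\cap F']+\delta[F\cup F'],\qquad\quad
\sum_i[F_i]\ \leadsto\ \delta\Bigl[\,\bigcap_iF_i\Bigr].
\]
They preserve the image under $\pi$, and they produce only rays of $\sigma$. The flat $F\cup F'$ is connected. So each move raises $\alpha_1$ by $(p-1)n$, where $p$ is the number of components of the intersection. This is positive, except for the first move when $F\cap F'$ is connected. In that case $F\cap F'$ is a flacet, since $F^c\cup F'^c$ is connected. It is smaller than both $F$ and $F'$, so the move raises $\alpha_2$. There are finitely many moves, so all of them raise $\alpha=\alpha_1+\eps\alpha_2$ for some $\eps>0$.

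For $w\in\sigma$, consider the vectors $\lambda\ge0$ supported on the rays of $\sigma$ with $\pi(\lambda)=w$. They form a polytope. If $\lambda$ maximizes $\alpha$ there, then no positive multiple of a move can be applied to it. By Lemma~\ref{nonface} its support is a face, so $\lambda=\delta(w)$. Thus $\delta(w)$ is the unique maximizer, and $f(w)=-\alpha(\delta(w))$ is convex on $\sigma$. If $f(w+w')=f(w)+f(w')$, then uniqueness gives $\delta(w+w')=\delta(w)+\delta(w')$, so $w$ and $w'$ lie in a common cone of $\FF(M)$. Hence $f$ has the required domains of linearity.

(2) The coordinate vector of $w$ in $\NN(M)$ is $\int g[U_t(w)]\,dt$, and its support is the set of peaks of $w$. Let $\kappa^i(w)$ be obtained from it by replacing $[H_l]$ with $h[H_l]$ for all $l>i$. Then $\kappa^0=\delta$, and $\kappa^s$ is the coordinate map of $\NN(M)$. We show that $\kappa^i$ arises from $\kappa^{i-1}$ by \eqref{stellar}.

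Let $L_1,\dots,L_m$ be the components of $M/H_i$, so that $m\ge2$, and put $F_j=L_j^c$. Since $\kappa^{i-1}(e_{H_i})=\sum[F_j]$, the $F_j$ form a face after $i-1$ steps. We get $\kappa^{i-1}(w)$ from $\kappa^i(w)$ by replacing $[H_i]$ with $\sum[F_j]$. So it suffices to show that some $F_j$ has coefficient zero in $\kappa^i(w)$. Suppose not. Then each $L_j$ is a hole of a peak $G_j$, which is either $F_j$ or some $H_l$ with $l>i$. In both cases $G_j\not\subseteq H_i$, so $G_j$ meets $L_k$ for some $k\ne j$. Lemma~\ref{peaks}(b) gives $G_k\subsetneq G_j$. This is impossible for the $G_j$ of least cardinality.

(3) Apply Lemma~\ref{onecone} to each cone of the triangulation.
\end{proof}

\begin{rem}
A different way to triangulate without new vertices is to pull the vertices in some order, as Stanley \cite{St} does for compressed polytopes. The result can depend on the order. By Theorem~\ref{main}(3), it is refined by $\NN(M)$ only if it equals $\FF(M)$. The flacet complex involves no choices, so it is invariant under the automorphisms of $M$.
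\end{rem}

We can now replace building sets by the weakest possible hypothesis.

\begin{thm}\label{anyfamily}
A family $\VV\subseteq\Lb$ is the vertex set of a regular unimodular triangulation of $\BB(M)$ if and only if it contains all flacets.
\end{thm}

\begin{proof}
The rays of $\BB(M)$ occur in every subdivision, so the condition is necessary. Conversely, start from $\FF(M)$ and subdivide at the remaining members of $\VV$, in any order. By Lemma~\ref{tree}, each $e_U$ with $U\in\Lb$ has coordinates in $\{0,1\}$ at the start. Formula \eqref{stellar} preserves this property. So at each step the new vertex is the sum of the ray generators of a cone, and regularity and unimodularity persist.
\end{proof}

These triangulations need not be refined by the order complex. Those that are appear in Theorem~\ref{classif}. Our next result says when no subdivision is needed at all.

\begin{thm}\label{simplicial}
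For a connected matroid $M$ the following are equivalent.
\begin{enumerate}
\item The Bergman complex is simplicial.
\item The Bergman complex equals $\FF(M)$, and hence is unimodular.
\item Whenever $F\subset G$ are flats with $G$ connected, and $a,b$ lie in different components of $M[F,G]$, there is a component $H$ of $F$ such that $a,b$ lie in different components of $M/H$.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (1) and (2) are equivalent because $\FF(M)$ has no new vertices.

Assume (2), and let $F,G,a,b$ be as in (3). Choose a Bergman cone containing $e_F$ and $e_G$, and let $A$ be the component of $M[F,G]$ containing $a$. By Lemma~\ref{graph}(d), $U=F\cup A$ and $U'=G\setminus A$ are up-sets. Since $\delta$ is linear on the cone,
\[
\delta[U]+\delta[U']=\delta[F]+\delta[G].
\]
As $a\in U$ and $b\notin U$, some term $Z$ of $\delta[U]$ contains $a$ but not $b$. All terms of $\delta[G]$ contain $b$, so $Z$ is a term of $\delta[F]$. Thus $Z^c$ is a component of $M/H$ for a component $H$ of $F$. This proves (3).

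If (2) fails, then the rays of some Bergman cone $\sigma$ contain a configuration from Lemma~\ref{nonface}. We work in $\Gamma_\sigma$. Suppose first that $F_1$ and $F_2$ cross, and put $F=F_1\cap F_2$ and $G=F_1\cup F_2$. Then $G$ is connected, and no edge joins $F_1\setminus F_2$ to $F_2\setminus F_1$. Pick $a$ and $b$ in these two sets. The set $F^c=F_1^c\cup F_2^c$ is connected and contains both, so (3) fails.

Otherwise, take a configuration (ii) with $k$ minimal. Let $F$ be its intersection, and let $L_1,L_2$ be the complements of two of its members. By minimality, $F\cup L_1$, $F\cup L_2$ and $G=F\cup L_1\cup L_2$ are connected. So every component of $F$ is adjacent to both $L_1$ and $L_2$. Elements $a\in L_1$ and $b\in L_2$ lie in different components of $M[F,G]$. After deleting one component of $F$, they are still joined through another. So (3) fails again.
\end{proof}

\begin{rem}
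By Theorem~\ref{main}, $\NN(M)=\FF(M)$ if and only if $M/H$ is connected for all connected $H\in\Lb$. Under this assumption, condition (3) says that all the minors $M[F,G]$ with $G$ connected are connected. This recovers the criterion \cite[Thm.~5.3]{FS} for $\NN(M)=\BB(M)$.
\end{rem}

\begin{expl}
In Example~\ref{cube}, let $a_i,b_i$ be the two edges at the $i$-th vertex of degree two, and put $Z_i=\{a_i,b_i\}^c$. Condition (F3) allows at most $k-2$ of the $Z_i$ in a face. Subject to this, a facet of $\FF(M)$ either contains one of $a_i,b_i,Z_i$ for each $i$, or consists of one pair $a_i,b_i$ and $k-2$ of the $Z_j$ with $j\ne i$. This gives $3^k-2k-1+k(k-1)$ facets. The flats $F=\{a_1,b_1\}$ and $G=E$ violate Theorem~\ref{simplicial}(3), so $\BB(M)$ is not simplicial. For $k=3$ we get $26$ triangles, which subdivide the $20$ triangles and $3$ squares of \cite[Ex.~2.8]{FS}. For $k\ge4$ the complexes $\BB(M)$, $\FF(M)$ and $\NN(M)$ are all different.
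\end{expl}

The construction also applies to complete fans. A \emph{generalized permutohedron} is a polytope whose normal fan is refined by the braid fan. Matroid polytopes are examples.

\begin{crl}\label{genperm}
Every $(n-1)$-dimensional generalized permutohedron $P\subset\R^n$ is a Minkowski summand of a simple generalized permutohedron with the same facet normals.
\end{crl}

\begin{proof}
The normal cones of $P$ are pointed order cones for the free matroid. Define the components of $U$ and of $U^c$ by any normal cone containing $e_U$, which is legitimate by Lemma~\ref{graph}(b). The connected sets form a building set, as in the proof of Theorem~\ref{classif}(2), and the facet normals play the role of the flacets. The proofs of Lemmas~\ref{pair} and~\ref{nonface} and of Theorem~\ref{main}(1) use only the graphs $\Gamma_\sigma$, so they apply with normal cones in place of Bergman cones. They give a simplicial coarsening of the braid fan which refines the normal fan without new rays, together with a function $f$. Adding a small multiple of $f$ to the support function of $P$ gives a polytope with this normal fan. A dilate of that polytope has $P$ as a summand.
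\end{proof}

\begin{rem}
Corollary~\ref{genperm} has no analogue for the root system $B_3$. The cone $\{0\le x_1\le x_3,\ |x_2|\le x_3\}$ is a normal cone of a zonotope generated by roots. It is the cone over a rectangle, and neither of its diagonal planes $2x_1\pm x_2=x_3$ is a reflecting hyperplane.
\end{rem}

\section{Shelling the Bergman complex}

Let $\Sigma$ be a regular subdivision of $\BB(M)$ into pointed cones, defined by a function $f$. For connected $M$ this includes $\BB(M)$ itself, with $f=0$. An ordering of the maximal cones is a \emph{shelling} if each cone but the first meets the union of the earlier ones in a non-empty union of its facets, and these facets begin a shelling of its boundary.

Fix a generic vector $c\in\R^E$. Let $\tau$ be a maximal cone of $\Sigma$, and consider the blocks of the Bergman cone that contains it. The elements at which $c$ is largest in each block form a basis $B_\tau$. Let $c_\tau$ be the vector that is constant on the blocks and agrees with $c$ on $B_\tau$. It lies in the span of $\tau$, and $c\le c_\tau$ coordinatewise. Let $\ell_\tau$ be the linear form on this span that agrees with $f$ on $\tau$. We put
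\[
k(\tau)=\bigl(\,c\cdot e_{B_\tau},\ -c_\tau\cdot\one,\ \ell_\tau(c_\tau)\,\bigr)\in\R^3 .
\]

\begin{thm}\label{shelling}
Any ordering of the maximal cones of $\Sigma$ in which $k(\tau)$ weakly decreases lexicographically is a shelling. In particular, for connected $M$, the Bergman complex, the flacet complex and the triangulations of Theorem~\ref{anyfamily} are shellable.
\end{thm}

\begin{proof}
We use the local description of the Bergman fan from \cite[\S4]{FS} and \cite[Cor.~2.3]{Ri}. For a basis $B$ and $i\notin B$, let $C_i\subseteq B$ be such that $C_i\cup\{i\}$ is a circuit. Define $\psi_B:\R^B\to\R^E$ by keeping the coordinates in $B$ and putting $\psi_B(u)_i=\min_{j\in C_i}u_j$ for $i\notin B$. Then $\psi_B$ is a homeomorphism onto the set of those $w\in|\BB(M)|$ for which $B$ is a basis of $M_w$. The cones of $\Sigma$ in this set project to a complete fan in $\R^B$.

By genericity we mean that the subset sums of $c$ are distinct, and that for every $B$ the restriction $c|_B$ avoids the spans of the walls of this fan. For $w\in|\BB(M)|$, let $B=B(w)$ be the basis of $M_w$ of largest $c$-weight. For all small $\eps>0$, the point
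\[
w^\eps=\psi_B\bigl((w+\eps c)|_B\bigr)
\]
is interior to one and the same maximal cone $\gamma(w)$ of $\Sigma$. This cone contains $w$.

\smallskip
\emph{Claim 1. For $w\in\tau$, we have $\gamma(w)=\tau$ if and only if $w+\eps c_\tau\in\tau$ for small $\eps>0$. In that case $B(w)=B_\tau$ and $w^\eps=w+\eps c_\tau$.}

Suppose that $w+\eps c_\tau\in\tau$. Then $B_\tau$ has maximal weight for this vector. Since $c\le c_\tau$, with equality on $B_\tau$, it also has maximal weight for $w+\eps c$. So $B(w)=B_\tau$ and $w^\eps=w+\eps c_\tau$, which gives $\gamma(w)=\tau$. Conversely, suppose that $\gamma(w)=\tau$. The bases of $M_{w^\eps}$ are the transversals of the blocks. They are bases of $M_w$, and $B(w)$ is among them, so $B(w)=B_\tau$. The vectors $w^\eps$ and $w+\eps c_\tau$ are constant on the blocks and agree on $B_\tau$, so they are equal.

\smallskip
\emph{Claim 2. If $w\in\tau$ and $\tau'=\gamma(w)\ne\tau$, then $k(\tau')>k(\tau)$.}

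The set $B_\tau$ is a basis of $M_w$, and $B_{\tau'}=B(w)$. So the first entry decides unless $B_\tau=B_{\tau'}=B$. In that case, for $i\notin B$, let $j\in B$ lie in the block of $i$ for $\tau$. Then $j\in C_i$ and $w_j=w_i$, and hence
\[
w_i+\eps(c_{\tau'})_i=w^\eps_i\le w_j+\eps c_j=w_i+\eps(c_\tau)_i .
\]
So the second entry decides unless $c_\tau=c_{\tau'}$. Then the blocks agree, and $\tau,\tau'$ lie in the same Bergman cone. There $\ell_\tau\le f$, with equality exactly on $\tau$. Thus $\ell_{\tau'}-\ell_\tau$ vanishes at $w$ and is positive at $w^\eps=w+\eps c_\tau$, so the third entry decides.

\smallskip
By Claim 2, $\gamma(w)$ is the first maximal cone containing $w$. By Claim 1, a point of $\tau$ therefore lies in an earlier cone if and only if it lies in a facet of $\tau$ whose inequality is violated by $c_\tau$. The origin lies in all cones, so there is such a facet unless $\tau$ comes first. These facets correspond to the vertices of a cross-section of the dual cone at which the linear form $c_\tau$ is negative. This form vanishes at no vertex, by genericity. Bruggesser and Mani \cite{BM} showed that ordering the vertices of a polytope by a generic linear form gives a shelling of the dual polytope. Applying this to a small perturbation of $c_\tau$ completes the proof.
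\end{proof}

\begin{rem}
Shellability of the order complex is due to Bj\"orner \cite{Bj}. For nested set complexes it is due to Backman, Dorpalen-Barry, Nathanson, Partida and Prime \cite{BDNPP}, and to Coron, Ferroni and Li \cite{CFL}, who prove the stronger property of vertex decomposability. The device of assigning each cone to its best basis was used by Rinc\'on \cite{Ri} for enumeration. Our proof needs regularity, which we do not claim for every complex $\NN(\GG,\HH)$.
\end{rem}

\section{Minimal compactification of arrangement complements}

Let the connected matroid $M$ be realized by a subspace $V\subseteq\C^n$. Let $X$ be the intersection of $\PP(V)$ with the torus $T\subset\PP^{n-1}$. For a rational subdivision $\Sigma$ of $\BB(M)$, let $X_\Sigma$ be the closure of $X$ in the toric variety $\PP_\Sigma$. We use the following results of Tevelev \cite[Thms.~1.4, 1.5, Prop.~2.5, \S4]{Te}; see also \cite[\S2]{HKT1} and \cite[\S6]{FS}.

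\begin{enumerate}
\item[(T1)] The variety $X_\Sigma$ is complete. The multiplication map $T\times X_\Sigma\to\PP_\Sigma$ is smooth and surjective, and the multiplication map of a finer subdivision is its pullback.
\item[(T2)] For $\Sigma=\BB(M)$ one gets the tropical compactification $X_{trop}$. It is projective, and it is the log canonical model of $X$.
\item[(T3)] For $\Sigma=\NN(M)$ one gets the minimal wonderful model $X_{wond}$ of \cite{DP}. It has one irreducible boundary divisor for each connected flat in $\Lb$.
\end{enumerate}

We define $X_{min}=X_{\FF(M)}$. A \emph{normal crossing compactification} of $X$ is any smooth complete variety that contains $X$ as the complement of a normal crossing divisor. It need not come from a fan. Morphisms between compactifications are understood to be the identity on $X$.

\begin{thm}\label{geometry}
The morphism $X_{wond}\to X_{trop}$ of \cite[Thm.~6.1]{FS} factors through $X_{min}$, and the following hold.
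\begin{enumerate}
\item The variety $X_{min}$ is smooth and projective. Its boundary has simple normal crossings and one component for each flacet.
\item The morphism $X_{min}\to X_{trop}$ contracts no divisor. The morphism $X_{wond}\to X_{min}$ is a sequence of blow-ups along smooth boundary strata, one for each connected flat in $\Lb$ that is not a flacet.
\item The variety $X_{trop}$ is smooth if and only if $M$ satisfies the conditions of Theorem~\ref{simplicial}.
\item Every normal crossing compactification of $X$ has at least as many boundary components as $X_{min}$.
\item If a normal crossing compactification $Y$ admits a morphism $X_{wond}\to Y$, then it admits a morphism $Y\to X_{min}$.
\end{enumerate}
\end{thm}

For the last two parts we recall the geometric tropicalization of Hacking, Keel and Tevelev \cite[\S2]{HKT2}. Let $Y$ be a normal crossing compactification with boundary $D$. Each component $Z$ of $D$ has a vector $v_Z\in\Z^E/\Z\one$ that records the orders of the units $x_i/x_j$ along $Z$. For $y\in Y$, let $C_y$ be the cone spanned by the $v_Z$ with $y\in Z$. Only finitely many cones occur.

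An \emph{arc} is a meromorphic germ from $(\C,0)$ to $X$. It has a vector of orders, and a limit in each compactification. Near $y$, each $x_i/x_j$ is a unit times a Laurent monomial in the local equations of the branches of $D$. So the order vectors of the arcs with limit $y$ are the positive integer combinations of the vectors of these branches, and their rays are dense in $C_y$. For $X_{wond}$, the cones $C_x$ are the cones of $\NN(M)$, by (T1). Hence
\begin{equation}\label{cover}
\bigcup_{y\in Y}C_y=|\BB(M)|,\qquad\text{and}\qquad
C_y=\bigcup_{\phi(x)=y}C_x\quad\text{for a morphism }\phi:X_{wond}\to Y .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{geometry}]
By (T1), $X_\Sigma$ is smooth if and only if $\Sigma$ is unimodular, and then its boundary has simple normal crossings. With Theorem~\ref{simplicial}, this gives (3). A regular subdivision gives a projective toric morphism, so $X_{min}$ is projective by (T2) and Theorem~\ref{main}(1). The open stratum of $X_\Sigma$ that belongs to a ray depends only on that ray, so it is irreducible by (T3). This proves (1). Since $\FF(M)$ and $\BB(M)$ have the same rays, no divisor is contracted. The stellar subdivisions of Theorem~\ref{main}(2) are blow-ups of orbit closures in smooth toric varieties, and blowing up commutes with smooth base change. This proves (2).

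(4) The set $|\BB(M)|$ is pure of dimension $r-1$, so by \eqref{cover} it is covered by the cones $C_y$ of that dimension. By Lemma~\ref{convex}, each maximal Bergman cone $\sigma$ is the union of the cones $C_y$ that it contains. An extreme ray of $\sigma$ lies in one of them, so it is spanned by some $v_Z$. Thus each flacet accounts for a different component $Z$.

(5) Let $y\in Y$, and choose $x\in X_{wond}$ with $\phi(x)=y$. For an $r$-subset $B=\{b_1,\dots,b_r\}$ of $E$ put
\[
\omega_B=d\log(x_{b_2}/x_{b_1})\wedge\dots\wedge d\log(x_{b_r}/x_{b_1}).
\]
This is a logarithmic form on every normal crossing compactification. It is non-zero exactly when $B$ is a basis. For two bases, $\omega_{B'}/\omega_B$ is a non-zero constant times $\prod_{i\in B}x_i/\prod_{i\in B'}x_i$.

By (T1), $X_{wond}$ is transverse to the torus orbits, so the forms $d\log(x_i/x_1)$ generate its sheaf of logarithmic one-forms. Hence some $\omega_B$ generates its log canonical bundle at $x$. Near $y$, write $\omega_B=u\,\omega_0$, where $\omega_0$ generates the log canonical bundle of $Y$ and $u$ is regular. The pullback of $\omega_0$ is a logarithmic form, so $u(y)\ne0$. Thus $\omega_B$ is also a generator at $y$. This has two consequences.

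First, the $r-1$ factors of $\omega_B$ form a basis of the logarithmic one-forms at $y$. Taking residues along the branches of $D$ shows that the vectors of these branches are linearly independent. So $C_y$ is simplicial.

Second, all ratios $\omega_{B'}/\omega_B$ are regular at $y$. So $B$ has maximal weight for every vector in $C_y$, which means that $C_y$ lies in the normal cone of $P_M$ at $e_B$. The smallest face of that normal cone containing $C_y$ has a relative interior point in $C_y\subseteq|\BB(M)|$. It is therefore a Bergman cone.

By \eqref{cover}, $C_y$ is a union of cones of $\NN(M)$. Lemma~\ref{onecone} now places $C_y$ in a cone $\tau$ of $\FF(M)$. A character of $T$ that is non-negative on $\tau$ has no pole along any divisor through $y$, so it is regular at $y$. Hence the inclusion $X\subset T$ extends near $y$ to a morphism into the affine toric variety of $\tau$. These extensions glue to a morphism $Y\to\PP_{\FF(M)}$, and its image is the closure $X_{min}$ of $X$.
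\end{proof}

\begin{rem}
The minimal number of boundary divisors can also be found when $M$ has $m\ge2$ components. Then $X\cong(\C^*)^{m-1}\times X_1\times\dots\times X_m$, where $X_i$ is the arrangement complement of the $i$-th component. A component of rank one gives a point and has no flacets. If the components have $N$ flacets in total, then $\PP^{m-1}\times\prod_i(X_i)_{min}$ has $m+N$ boundary divisors. No normal crossing compactification has fewer. Indeed, the first identity in \eqref{cover} still holds \cite[\S2]{HKT2}, so the proof of (4) shows that every Bergman cone is generated by the $v_Z$ that it contains. The lineality space has dimension $m-1$ and needs at least $m$ generators. Each of the $N$ Bergman cones of dimension $m$ needs a further one.
\end{rem}

\begin{thebibliography}{BDNPP}

\bibitem[AK]{AK} F.~Ardila and C.~Klivans, \emph{The Bergman complex of a matroid and phylogenetic trees}, J. Combin. Theory Ser. B \textbf{96} (2006), 38--49.

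\bibitem[BDNPP]{BDNPP} S.~Backman, G.~Dorpalen-Barry, A.~Nathanson, E.~Partida and N.~Prime, \emph{Line shellings of geometric lattices}, arXiv:2601.05119.

\bibitem[BCM]{BCM} C.~Ballester, V.~Caselles and P.~Monasse, \emph{The tree of shapes of an image}, ESAIM Control Optim. Calc. Var. \textbf{9} (2003), 1--18.

\bibitem[Bj]{Bj} A.~Bj\"orner, \emph{Shellable and Cohen--Macaulay partially ordered sets}, Trans. Amer. Math. Soc. \textbf{260} (1980), 159--183.

\bibitem[BM]{BM} H.~Bruggesser and P.~Mani, \emph{Shellable decompositions of cells and spheres}, Math. Scand. \textbf{29} (1971), 197--205.

\bibitem[CSA]{CSA} H.~Carr, J.~Snoeyink and U.~Axen, \emph{Computing contour trees in all dimensions}, Comput. Geom. \textbf{24} (2003), 75--94.

\bibitem[CFL]{CFL} B.~Coron, L.~Ferroni and S.~Li, \emph{Structural properties of nested set complexes}, arXiv:2601.05188.

\bibitem[DP]{DP} C.~De~Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

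\bibitem[DD]{DD} E.~Delucchi and M.~Dlugosch, \emph{Bergman complexes of lattice path matroids}, arXiv:1207.4700.

\bibitem[Dl]{Dl} M.~Dlugosch, \emph{New light on Bergman complexes by decomposing matroid types}, DMTCS Proc. \textbf{AR} (2012), 181--190.

\bibitem[EG]{EG} J.~Edmonds and R.~Giles, \emph{A min-max relation for submodular functions on graphs}, Ann. Discrete Math. \textbf{1} (1977), 185--204.

\bibitem[FK]{FK} E.~M.~Feichtner and D.~N.~Kozlov, \emph{Incidence combinatorics of resolutions}, Selecta Math. (N.S.) \textbf{10} (2004), 37--60.

\bibitem[FS]{FS} E.~M.~Feichtner and B.~Sturmfels, \emph{Matroid polytopes, nested sets and Bergman fans}, Port. Math. (N.S.) \textbf{62} (2005), 437--468.

\bibitem[HKT1]{HKT1} P.~Hacking, S.~Keel and J.~Tevelev, \emph{Compactification of the moduli space of hyperplane arrangements}, J. Algebraic Geom. \textbf{15} (2006), 657--680.

\bibitem[HKT2]{HKT2} P.~Hacking, S.~Keel and J.~Tevelev, \emph{Stable pair, tropical, and log canonical compactifications of moduli spaces of del Pezzo surfaces}, Invent. Math. \textbf{178} (2009), 173--227.

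\bibitem[PRW]{PRW} A.~Postnikov, V.~Reiner and L.~Williams, \emph{Faces of generalized permutohedra}, Doc. Math. \textbf{13} (2008), 207--273.

\bibitem[Ri]{Ri} F.~Rinc\'on, \emph{Computing tropical linear spaces}, J. Symbolic Comput. \textbf{51} (2013), 86--98.

\bibitem[St]{St} R.~P.~Stanley, \emph{Decompositions of rational convex polytopes}, Ann. Discrete Math. \textbf{6} (1980), 333--342.

\bibitem[Te]{Te} J.~Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. \textbf{129} (2007), 1087--1104.

\end{thebibliography}

\end{document}
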